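\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Critical Load of Hail on a Hot Ground}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hailstones of random heights fall on a $d$-dimensional ground, pile up, and melt in order of arrival. The system is stable below a critical load and unstable above it. For a periodic rain, and for a class of height laws containing the exponential, we settle the critical case in every dimension. The critical system is unstable, and the stationary workload blows up at least like a power as the critical load is approached. On a tree the critical system is stable. The underlying theorem says that directed last passage times exceed their linear approximation, by a power of the distance, with probability bounded below along a sequence of scales. For both the Poisson and the periodic rain, we also show that there is at most one equilibrium at any load, with no assumption of spatial homogeneity.
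\end{abstract}
\maketitle

\section{Introduction}

The hail model of Baccelli and Foss \cite{BF} is a queue whose servers are the points of Euclidean space. A customer, or \emph{hailstone}, has a footprint and a height. It lands on the earlier hailstones whose footprints meet its own, and it melts at unit speed once they are gone. The basic question is when the workload stays bounded in law.

Stability under a light enough rain was proved in \cite{BF}, and under weaker moment assumptions in \cite{FKM,MW}. The shape theorems of Baccelli, Chang-Lara and Foss \cite{BCF} locate the threshold. Without melting, the heap grows at a deterministic speed, which we call the \emph{load}. A time reversal shows that the queue is stable when the load is less than one and unstable when it is greater than one.

The growth speed says nothing about load one. A single server is then unstable, because a centered random walk is unbounded above. With infinitely many servers the random walk is replaced by the height of the heap minus its linear approximation, and this has a negative mean. If the ground is a tree and the heights are exponential, the negative mean prevails and the critical system is \emph{stable} \cite{KKS,Bi}. The answer therefore depends on the geometry. To our knowledge it was not known for any Euclidean ground, apart from exactly solvable one-dimensional cases, where it follows from \cite{Jo}.

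Our main result decides the critical case in every dimension when the rain is periodic. \emph{The system is stable if and only if the load is strictly less than one}, and the stationary workload diverges at least like a power at the threshold (Theorem \ref{thm:phase}). Our second result covers both the periodic and the Poisson rain. \emph{At any load there is at most one equilibrium} (Theorem \ref{thm:unique}). Foss, Konstantopoulos and Mountford \cite{FKM} proved uniqueness at small load among translation invariant laws and asked whether other equilibria exist. Under our assumptions they do not.

Two limitations should be stated. We do not settle the critical case for the Poisson rain; Remark \ref{rem:poisson} identifies the obstacle. Also, the heights must have a density, and the critical case needs a further convexity assumption, which holds for exponential and Erlang heights.

Hail is an infinite max-plus linear system, like the tandem networks of \cite{BBM}. With a periodic rain it is directed last passage percolation in dimension $d+1$. In that language we show that, infinitely often, the gap between the mean passage time and its linear approximation is at most a constant times the standard deviation (Corollary \ref{cor:lpp}). Alexander's method \cite{Al} bounds this gap by a concentration scale times a logarithm, and the two exponents are compared in \cite{ADH}. Bounds without logarithms are known for solvable models and for rotationally invariant planar first passage percolation \cite{BSS}. A logarithmic loss would not decide stability.

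Both results need a polynomial lower bound on the fluctuations of the heap, valid in all dimensions. For ballistic deposition the known variance bounds are $c\log t$ from below when $d=1$ \cite{Pe} and $Ct$ from above \cite{Su}; see \cite{NP} for planar first passage percolation. We prove the bound we need from the convexity and the lattice structure of the set of heights for which a given path is optimal. Three devices are borrowed. The use of Ehrhard's inequality to compare the two tails of a convex function comes from Paouris and Valettas \cite{PV}. The selection of a doubling scale is familiar from percolation on graphs of polynomial growth \cite{CMT}. The passage to a large subset with a tree structure is in the spirit of \cite{BLMN}.

Section \ref{sec:model} defines the two rains. Section \ref{sec:fluct} proves the fluctuation bound, Theorem \ref{thm:anti}, up to a geometric lemma whose proof is in the Appendix. Section \ref{sec:critical} treats the critical load, and Section \ref{sec:unique} the uniqueness of the equilibrium.

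\section{The model}\label{sec:model}

\subsection{Precise Formulation}

Throughout, $d\ge1$. The letter $C$ denotes finite constants that may depend on the model.

\emph{Poisson rain.} Hailstones $z$ arrive at the points $(x_z,t_z)$ of a Poisson process of intensity $\lambda$ in $\R^d\times\R$. They carry i.i.d.\ marks distributed as $(\Gamma,\sigma)$, where $\Gamma$ is a non-empty compact set and $\sigma>0$. The footprint $\Gamma_z$ is the set in the mark translated by $x_z$, and the height is $\sigma_z$. Put $\xi=\max_{y\in\Gamma}|y|$. As in \cite{BCF}, we assume that with positive probability $\Gamma$ contains a ball centered at the origin.

\emph{Periodic rain.} Fix a finite, non-empty, symmetric set $\cE\subset\Z^d$ and a period $c>0$. For each $z=(x,n)\in\Z^d\times\Z$, a hailstone of height $\sigma_z$ arrives at $x$ at time $cn$. It rests on the hailstones $(y,n-1)$ with $y\in x+\cE$. The heights are i.i.d.\ and positive, and we put $\xi=0$.

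For instance, let open cubes of side $2$ fall on $2\Z^d$ at even steps and on $2\Z^d+(1,\dots,1)$ at odd steps. The dynamics of \cite{BF} is then the case $\cE=\{-1,1\}^d$, restricted to a sublattice. The case $\cE=\{-1,0,1\}^d$ corresponds to the discretized system of \cite{FKM} with a constant radius.

We always assume the following.
\begin{enumerate}
\item[(A1)] $\E e^{\theta(\sigma+\xi)}<\infty$ for some $\theta>0$.
\item[(A2)] Given the footprint, $\sigma$ has a lower semicontinuous density.
\end{enumerate}
Any piecewise continuous density has a version satisfying (A2). In Section \ref{sec:critical} only, we add:
\begin{enumerate}
\item[(A3)] $\sigma$ has the law of a convex function of a standard Gaussian vector.
\end{enumerate}
The exponential law satisfies (A3), being that of $(Z_1^2+Z_2^2)/2$. So do Erlang laws, Weibull laws with shape in $[1,2]$, and independent sums of these and of constants.

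\subsection{Height Profile and Workload}

Consider first the Poisson rain. A \emph{profile} is an upper semicontinuous function $h:\R^d\to[-\infty,\infty)$, and we write $h(F)=\max_F h$ for a non-empty compact set $F$. The substrates of \cite{BCF} correspond to profiles with values in $\{0,-\infty\}$.

A \emph{chain} from $(F,t)$ is a possibly empty sequence $\pi=(z_1,\dots,z_n)$ of hailstones such that
\[
t\ge t_{z_1}>\dots>t_{z_n}>0,\qquad \Gamma_{z_{i-1}}\cap\Gamma_{z_i}\ne\emptyset\quad(1\le i\le n),
\]
with the conventions $\Gamma_{z_0}=F$ and $t_{z_0}=t$. Write $\sigma(\pi)=\sum_{z\in\pi}\sigma_z$. The heap started from $h$ has maximal height
\[
H^h_t(F)=\max_\pi\,\{\sigma(\pi)+h(\Gamma_{z_n})\}
\]
over $F$ at time $t$.

Let $F$ lie in the ball of radius $\xi_0$ about the origin, and let $g\ge0$ be a function of the marks. The center of $z_i$ is confined to a ball of radius $\xi_{i-1}+\xi_i\le(1+\xi_{i-1})(1+\xi_i)$. With $v_d$ the volume of the unit ball, the multivariate Mecke formula therefore gives
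\begin{equation}\label{eq:mecke}
\E\sum_\pi\prod_{z\in\pi}g(z)\le(1+\xi_0)^d\exp\big(\lambda v_d\,t\,\E[(1+\xi)^{2d}g]\big).
\end{equation}
In particular there are a.s.\ finitely many chains.

The workload decreases at unit speed until it reaches zero. When $z$ arrives, it is reset to $W(\Gamma_z)+\sigma_z$ on $\Gamma_z$. From the empty state this gives
\[
W^0_t(F)=\max_\pi\{\sigma(\pi)-(t-t_{z_n})\}.
\]
From a non-negative initial profile $W_0$, independent of the rain, it gives
\begin{equation}\label{eq:work}
W_t(F)=\max\{W^0_t(F),\,H^{W_0}_t(F)-t\}.
\end{equation}

For the periodic rain, profiles are arbitrary functions $\Z^d\to[-\infty,\infty)$, and
\begin{align*}
H^h_n(x)&=\max_{y\in x+\cE}H^h_{n-1}(y)+\sigma_{(x,n)},\qquad H^h_0=h,\\
W_n(x)&=\Big(\max_{y\in x+\cE}W_{n-1}(y)+\sigma_{(x,n)}-c\Big)^+ .
\end{align*}
Again $W_n=\max\{W^0_n,H^{W_0}_n-cn\}$. Statements about both rains are written in the Poisson notation, with $F$ a single site and $t$ an integer in the periodic case.

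\begin{definition}
The system is \emph{stable} if the family $(W^0_t(\{0\}))_{t\ge0}$ is tight. An \emph{equilibrium} is a law on non-negative profiles that is preserved by the dynamics. Here the $\sigma$-algebra is generated by the maps $h\mapsto h(F)$.
\end{definition}

\subsection{Time Reversal}

Consider the periodic rain. A \emph{path} has its steps in $\cE\times\{1\}$. Let $\cC$ be the set of points of $\Z^{d+1}$ reached by paths from $0$, including $0$. We call $n$ the \emph{time} of $z=(x,n)$ and denote it by $\mathsf t(z)$.

For $z'-z\in\cC$, let $L(z,z')$ be the largest total height of a path from $z$ to $z'$, the first vertex being excluded. Thus $L(0,\cdot)$ is the heap grown from a single point, the stick heap of \cite{BCF}. Its top is $M_n=\max_xL(0,(x,n))$. By Liggett's theorem \cite{Li} and (A1),
\begin{equation}\label{eq:kappa}
\lim_n\frac{M_n}{n}=\kappa:=\sup_n\frac{\E M_n}{n}\in(0,\infty)\qquad\text{a.s.}
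\end{equation}
The load is $\kappa/c$. Reversing time, as in \cite{Lo,BF}, we get
\begin{equation}\label{eq:loynes}
W^0_n(0)\overset{d}{=}\Big(\sigma_0-c+\max_{0\le k<n}(M_k-ck)\Big)^+.
\end{equation}
We write $W^*_c\in[0,\infty]$ for the increasing limit of the right-hand side. The system is stable exactly when $W^*_c<\infty$ a.s. In that case, starting the empty system at time $-m$ and letting $m\to\infty$ produces an equilibrium with marginal $W^*_c$.

\section{Fluctuations of the Heap}\label{sec:fluct}

In this section the rain is Poisson or periodic. The estimate below is uniform in the initial profile.

\begin{theorem}\label{thm:anti}
There is $\delta\in(0,1)$, depending only on $d$, with the following property. For every $F$ there is $C$ such that, for all profiles $h$, all $t\ge1$ and all bounded intervals $J$,
\[
\P\big(H^h_t(F)\in J\big)\le C(1+|J|)\,t^{-\delta}.
\]
\end{theorem}

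We first give two lemmas. They use the following facts \cite[Lemmas 5.4, 5.5 and 5.7]{LV}. If $X$ has a log-concave density and $s^2=\E X^2$, then
\begin{equation}\label{eq:lc1}
\P(|X|\ge xs)\le e^{1-x}\qquad(x\ge0).
\end{equation}
If also $\E X=0$, the density is at most $1/s$ and $\P(X\ge0)\ge1/e$. Hence
\begin{equation}\label{eq:lc2}
\P(X\ge s/10)\ge1/4 .
\end{equation}
These facts apply to every non-constant affine function of a uniform point in a convex body.

Let $Q=\prod_{i=1}^n[a_i,b_i]$. For each non-empty interval $I$ of $\{1,\dots,n\}$, fix $A_I\in[-\infty,\infty)$ and write $y(I)=\sum_{i\in I}y_i$. Set
\begin{equation}\label{eq:poly}
\begin{aligned}
\cP&=\{y\in Q:\ y(I)\ge A_I\text{ for all }I\},\\
\cP_k&=\{y\in Q:\ y(I)\ge A_I\text{ for all }I\not\ni k\}.
\end{aligned}
\end{equation}
Suppose that $\cP$ has volume $|\cP|>0$, and let $Y$ be uniform on $\cP$.

\begin{lemma}\label{lem:poly}
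For every $D\ge1$ there are $\alpha_0>0$ and $N_0$ such that the following holds for all integers $N\ge N_0$ and all $\eta>0$. Suppose that $|\cP_k|\le N^D|\cP|$ for every $k$, and that $\E(b_i-Y_i)^2\ge\eta^2$ for at least $N$ indices $i$. Then $Y_1+\dots+Y_n$ has standard deviation at least $\eta N^{\alpha_0}$.
\end{lemma}

The proof is in the Appendix.

Now take a finite directed acyclic graph with a source, a sink, and a set $V$ of other vertices. Its edges have fixed real weights. The vertices $v\in V$ have independent weights $\sigma_v$, uniform on intervals $[a_v,b_v]$. We call $b_v-\sigma_v$ the \emph{room} of $v$. Assume that some path joins the source to the sink. Let $X$ be the largest weight of such a path, and $\gamma$ the a.s.\ unique maximizer.

\begin{lemma}\label{lem:graph}
For every $D\ge1$ there are $\delta_0>0$ and $N_1$ such that, if $N\ge N_1$ and $|V|\le N^D$, then for all $\eta>0$ and all intervals $J$,
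\[
\P\big(X\in J,\ \gamma\text{ has at least $N$ vertices of room}\ge\eta\big)\le\frac2N+\frac{|J|}{\eta N^{\delta_0}} .
\]
\end{lemma}

\begin{proof}
Fix a path $\pi$ from the source $v_0$ to the sink $v_{n+1}$, through $v_1,\dots,v_n$, and fix the weights outside $\pi$. A \emph{detour} joins some $v_i$ to some $v_j$, $i<j$, without meeting $\pi$ in between. Since the graph is acyclic, any other path is obtained from $\pi$ by replacing non-overlapping segments with detours. So $\pi$ is optimal if and only if no single detour improves it. Likewise, $\pi$ is optimal among the paths through $v_k$ if and only if no detour that keeps $v_k$ improves it.

The detours with $j=i+1$ give conditions that do not involve the weights on $\pi$. If these conditions hold, the weights $y_i=\sigma_{v_i}$ that make $\pi$ optimal form a set $\cP$ as in \eqref{eq:poly}. Those that make it optimal through $v_k$ form $\cP_k$.

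Let $\mathcal G$ be the $\sigma$-algebra generated by $\gamma$ and the weights outside $\gamma$. Given $\mathcal G$, the weights on $\gamma$ are uniform on the corresponding polytope $\cP$. Summing over the possible values of $\gamma$,
\[
\E\sum_k\frac{|\cP_k|}{|\cP|}\le\sum_\pi\sum_{v\in\pi\cap V}\P(\pi\text{ is optimal through }v)\le|V| ,
\]
because the optimal path through $v$ is a.s.\ unique. Outside a $\mathcal G$-measurable event of probability at most $1/N$, we thus have $|\cP_k|\le N^{D+1}|\cP|$ for all $k$.

Put $\eta'=\eta/((D+2)\log N)$, and call an index $i$ \emph{wide} if $\E[(b_i-Y_i)^2\mid\mathcal G]\ge\eta'^2$. By \eqref{eq:lc1}, the conditional probability that some index which is not wide has room at least $\eta$ is at most $N^D\cdot eN^{-D-2}\le1/N$. This handles the case of fewer than $N$ wide indices.

If there are at least $N$ wide indices, we apply Lemma \ref{lem:poly} with $D+1$ in place of $D$. The conditional standard deviation of $X$ is then at least $\eta'N^{\alpha_0}$, so its conditional density is at most $1/(\eta'N^{\alpha_0})$. The claim follows with $\delta_0=\alpha_0/2$.
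\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anti}]
We may assume that $t$ is large. We first make the heights conditionally uniform. Let $f$ be the conditional density in (A2). Choose $U$ uniformly in $(0,f(\sigma))$, and let $(a,b)$ be the component of the open set $\{f>U\}$ that contains $\sigma$. It is a bounded interval. Given the footprint, $U$ and $(a,b)$, the height is uniform on $(a,b)$. We add these variables to the marks. Each hailstone now has a room $b-\sigma$, which is a.s.\ positive.

\textbf{Case 1: periodic rain.}
The value $H^h_t(x)$ is a maximum over at most $|\cE|^t$ paths of $t$ hailstones each. These paths use at most $Ct^{d+1}$ hailstones in all. Let $q=\P(b-\sigma<\eta)$. The probability that one of the paths has more than $t/2$ hailstones of room less than $\eta$ is at most $(2|\cE|\sqrt q)^t$. This is at most $2^{-t}$ if $\eta$ is small. Condition on the intervals, and apply Lemma \ref{lem:graph} with $N=\lceil t/2\rceil$ and $D=d+2$. The profile enters only through the edges into the sink, an edge being absent where $h=-\infty$.

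\textbf{Case 2: Poisson rain.}
Apply \eqref{eq:mecke} with $g=e^{\theta\xi/2}$. Outside an event of probability $Ce^{-t}$, the centers and footprints of all chains from $(F,t)$ lie in a fixed ball $\mathbb B$ of radius $Ct$. Outside a further event of probability $C/t$, two more properties hold:
\begin{enumerate}
\item at most $t^{d+2}$ hailstones have their center in $\mathbb B$ and arrive in $(0,t]$;
\item every point of $\mathbb B$ is covered by a hailstone arriving in $(0,t/2)$.
\end{enumerate}
For (2), cover $\mathbb B$ by small cubes and use the hailstones whose footprint contains a fixed ball about their center.

On the remaining event, consider an optimal chain of finite value. It satisfies $t_{z_n}\le t/2$. Otherwise we could append a hailstone covering a point of $\Gamma_{z_n}$ where $h$ is maximal, and increase the value.

The chain is also \emph{saturated}, in the following sense. For each $i$, no hailstone arriving strictly between $t_{z_i}$ and $t_{z_{i-1}}$ covers the lexicographically first point of $\Gamma_{z_{i-1}}\cap\Gamma_{z_i}$. Indeed, such a hailstone could be inserted.

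A given chain with $t_{z_n}\le t/2$ is saturated with probability at most $e^{-\beta t/2}$, where $\beta=\lambda\E|\Gamma|>0$. We include this factor in the computation leading to \eqref{eq:mecke}, with $g=\rho+\mathbf 1\{b-\sigma<\eta\}$. Choose $\rho\in(0,1)$ and $\eta>0$ so small that $\lambda v_d\E[(1+\xi)^{2d}g]\le\beta/4$. A chain with fewer than $N$ hailstones of room at least $\eta$ has $\prod g\ge\rho^N$. So the probability that there is such a chain which is saturated and has $t_{z_n}\le t/2$ is at most $C\rho^{-N}e^{-\beta t/4}$.

Take $N=\lceil\sqrt t\,\rceil$. Condition on the positions, footprints and intervals, and apply Lemma \ref{lem:graph} with $D=2d+4$ to the graph of the chains.
\end{proof}

\section{The Model with Periodic Rain}\label{sec:critical}

In this section the rain is periodic and (A1)--(A3) hold. Theorem \ref{thm:over} shows that the heap overshoots its linear approximation. Theorem \ref{thm:phase} then describes the phase transition.

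\subsection{Overshoot}

\begin{theorem}\label{thm:over}
There are $\nu,\eps\in(0,1)$, depending only on $d$, such that for every sufficiently large $N$ there is $z\in\cC$ with $\mathsf t(z)\le N$ and
\[
\P\big(L(0,z)>\kappa\,\mathsf t(z)+N^\nu\big)>\eps .
\]
\end{theorem}

The \emph{gain} of a path is its total height, first vertex excluded, minus $\kappa$ times its number of steps. Put
\[
G(z,z')=L(z,z')-\kappa\,\mathsf t(z'-z),\qquad G(z)=G(0,z).
\]
Then $G(z,z'')\ge G(z,z')+G(z',z'')$. Also, $G(z,z')$ depends only on the heights at times in $(\mathsf t(z),\mathsf t(z')]$.

We fix the constants first. With $\delta$ as in Theorem \ref{thm:anti}, let
\[
\nu=\delta/3,\qquad \Delta=360^{\,1+2(d+1)/\delta},\qquad p=(4\Delta^2)^{-10}.
\]
Let $\Phi$ be the standard normal distribution function. Choose $A>0$ so that $\eps':=1-\Phi(A/4)$ satisfies $8\Delta^4\eps'\le p$, and put $\eps=1-\Phi(A)\le\eps'$.

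We argue by contradiction. Let $N$ be large, $K=N^\nu$ and $\cC_N=\{z\in\cC:\mathsf t(z)\le N\}$. Until the end of the proof, suppose that
\begin{equation}\label{eq:hyp}
\P(G(z)>K)\le\eps\qquad\text{for all }z\in\cC_N .
\end{equation}
We will deduce that the heap grows more slowly than $\kappa$.

\begin{definition}
For $R\ge K$, let
\[
B_R=\{z\in\cC_N:\ \P(G(z)\ge-R)\ge1/2\}.
\]
For a set $B\subset\Z^{d+1}$, we write $jB$ for the sumset $B+\dots+B$ with $j$ terms.
\end{definition}

The sets $B_R$ increase with $R$. They contain $0$, and they contain $\cE\times\{1\}$ once $K\ge\kappa$. They play the role of balls, so that no information on the limit shape is needed.

\begin{lemma}\label{lem:ehr}
Let $R\ge K$ and $z\in\cC_N$.
\begin{enumerate}
\item If $z\in B_R$, then $\P(G(z)\ge-3R)\ge1-\eps$.
\item If $z\notin B_R$, then $\P(G(z)\ge-R/2)\le\eps'$.
\end{enumerate}
\end{lemma}

\begin{proof}
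We may assume $z\ne0$, so that $G(z)$ has no atoms. By (A3), $G(z)$ is a convex function of a standard Gaussian vector, and it is unbounded above. Ehrhard's inequality \cite{Eh} says that $\Phi^{-1}$ of the Gaussian measure is concave under Minkowski combinations of convex sets. Applied to sublevel sets, it shows that
\[
\psi(s)=\Phi^{-1}\big(\P(G(z)\le s)\big)\in[-\infty,\infty)
\]
is concave. By \eqref{eq:hyp}, $\psi(R)\ge A$.

In case (1), $0\ge\psi(-R)\ge\frac12\psi(-3R)+\frac12\psi(R)$, so $\psi(-3R)\le-A$. In case (2), $\psi(-R)\ge0$, so $\psi(-R/2)\ge\frac34\psi(-R)+\frac14\psi(R)\ge A/4$.
\end{proof}

\begin{lemma}\label{lem:double}
There is $R\in[K,K^2/360]$ such that $B=B_R$ and $B'=B_{20R}$ satisfy
\begin{equation}\label{eq:double}
|5B'-5B'|\le\Delta^2|B| .
\end{equation}
Moreover, all points of $B'$ have time at most $T=CR^{1/\delta}$, and $6T\le N$.
\end{lemma}

\begin{proof}
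Let $R\ge K$ and $z\in B_R\setminus\{0\}$. By \eqref{eq:hyp}, $\P(|G(z)|\le R)\ge1/4$. Theorem \ref{thm:anti}, applied to the stick heap, gives $\mathsf t(z)\le CR^{1/\delta}$. Hence
\[
|B_R|\le CR^{(d+1)/\delta}.
\]
For $R\le K^2$ the bound on the time is at most $CN^{2/3}$, which gives the last assertion.

Let $R_j=360^jK$ for $0\le j\le j_*=\lfloor\log_{360}K\rfloor$. If $|B_{R_{j+1}}|>\Delta|B_{R_j}|$ for all $j<j_*$, then
\[
|B_{K^2}|\ge\Delta^{j_*}\ge\Delta^{-1}K^{1+2(d+1)/\delta}.
\]
This contradicts the volume bound when $N$ is large. So some $R=R_j$ with $j<j_*$ satisfies $|B_{360R}|\le\Delta|B_R|$.

A point of $6B'$ has time at most $N$. By Lemma \ref{lem:ehr}(1), it is reached with gain at least $-360R$ with probability at least $1-6\eps\ge1/2$. Thus $6B'\subset B_{360R}$. Ruzsa's triangle inequality \cite[Lemma 2.6]{TV} states that $|U-V|\,|B|\le|U+B|\,|V+B|$ for finite sets. With $U=V=5B'$ it gives \eqref{eq:double}.
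\end{proof}

We keep this $R$, and define
\[
Q=B-B,\qquad \cK=B'-2B,\qquad \cD=(\cK+B)\cap\cC .
\]

\begin{definition}
A pair $(z,z')$ with $z'-z\in\cD$ is \emph{bad} if one of the following holds:
\begin{enumerate}
\item[(a)] $z'-z\notin\cK$ and $G(z,z')\ge-4R$;
\item[(b)] $G(z,z')\ge8R$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cell}
The probability that there is a bad pair $(z,z')$ with $z\in Q$ is at most $p$.
\end{lemma}

\begin{proof}
Let $\cY\subset\cD$ and $s\in\R$. Let $E$ be the event that $G(z,z')\ge s$ for some $z\in Q$ and $z'\in z+\cY$. We claim that
\begin{equation}\label{eq:extend}
\P(E)\le4\Delta^4\max_{y\in\cY+2B}\P\big(G(y)\ge s-6R\big).
\end{equation}
The idea is to extend the pair at both ends, in $|B|^2$ ways.

On $E$, choose such a pair with $\mathsf t(z')$ minimal, breaking ties by a fixed rule. This choice is determined by the heights up to time $\mathsf t(z')$. So for each $b\in B$, Lemma \ref{lem:ehr}(1) gives $G(z',z'+b)\ge-3R$ with conditional probability at least $1/2$. Consequently
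\[
\tfrac12|B|\,\P(E)\le\sum_{w'}\P(E_{w'}),
\]
where $E_{w'}$ is the event that $G(z,w')\ge s-3R$ for some $z\in Q$ with $w'-z\in\cY+B$.

For fixed $w'$, choose on $E_{w'}$ such a point $z$ with $\mathsf t(z)$ maximal. This choice is determined by the heights strictly after time $\mathsf t(z)$. So for each $b\in B$, we have $G(z-b,z)\ge-3R$ with conditional probability at least $1/2$. Consequently
\[
\tfrac12|B|\,\P(E_{w'})\le\sum_{w\in Q-B}\mathbf 1\{w'-w\in\cY+2B\}\,\P\big(G(w,w')\ge s-6R\big).
\]
Sum over $w'$. The sets $Q-B$ and $\cY+2B$ lie in $5B'-5B'$, so \eqref{eq:double} yields \eqref{eq:extend}.

Note that $\cD+2B\subset\cC_N$. For pairs of type (a), take $\cY=\cD\setminus\cK$ and $s=-4R$. By the definition of $\cK$, no point of $\cY+2B$ is in $B'=B_{20R}$. Since $s-6R=-10R$, Lemma \ref{lem:ehr}(2) bounds the maximum in \eqref{eq:extend} by $\eps'$. For pairs of type (b), take $\cY=\cD$ and $s=8R$. Then \eqref{eq:hyp} bounds the maximum by $\eps$. The total is at most $8\Delta^4\eps'\le p$.
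\end{proof}

\begin{lemma}\label{lem:peierls}
Almost surely, for all large $k$, every sequence $0=z_0,z_1,\dots,z_k$ with increments in $\cD$ contains fewer than $k/10$ bad pairs $(z_i,z_{i+1})$.
\end{lemma}

\begin{proof}
Take a maximal set $\mathcal A\subset\Z^{d+1}$ such that the sets $v+B$, $v\in\mathcal A$, are disjoint. By maximality, each $z$ belongs to a \emph{cell} $v(z)+Q$ with $v(z)\in\mathcal A$. If $z'-z\in\cD$, then
\[
v(z')+B\subset v(z)+\cD+2Q+B\subset v(z)+5B'-5B'.
\]
By \eqref{eq:double}, there are at most $\Delta^2$ choices for $v(z')$ given $v(z)$. So our sequences visit at most $\Delta^{2k}$ sequences of cells.

Fix a sequence of cells and a set of $m\ge k/10$ indices at which the pairs are to be bad. These pairs occupy non-overlapping time intervals, in the order of their indices. Let $\tau_0=0$. Let $\tau_j$ be the earliest final time of a bad pair that starts in the $j$-th selected cell at a time $\ge\tau_{j-1}$, with $\tau_j=\infty$ if there is none. The event under study implies $\tau_m<\infty$.

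The $\tau_j$ are stopping times, and the pairs that define $\tau_j$ involve only heights after $\tau_{j-1}$. By Lemma \ref{lem:cell} and translation invariance, $\P(\tau_m<\infty)\le p^m$. A union bound gives a total probability of at most $(2\Delta^2p^{1/10})^k=2^{-k}$. The Borel--Cantelli lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:over}]
Let $\pi$ be a path of $n$ steps from $z_0=0$. Given $z_i$, let $z_{i+1}$ be the first later vertex of $\pi$ such that either $z_{i+1}-z_i\notin\cK$, or the gain of $\pi$ from $z_i$ to $z_{i+1}$ is at least $8R$. This cuts $\pi$ into $k$ complete pieces and a remainder of gain less than $8R$.

Since $0\in\cK$ and each step belongs to $B$, the increments $z_{i+1}-z_i$ lie in $\cD$. Each piece, and the remainder, lasts at most $2T$ steps. So $k\ge n/(2T)-1$.

Every complete piece has gain at most
\[
8R+\sigma_{z_{i+1}}\le9R+(\sigma_{z_{i+1}}-R)^+.
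\]
If $(z_i,z_{i+1})$ is not bad, the piece has gain less than $8R$. It therefore ended by leaving $z_i+\cK$, and so its gain is less than $-4R$. By Lemma \ref{lem:peierls}, a.s.\ for all large $n$ and all $\pi$, the gain of $\pi$ is at most
\[
\Big(-4\cdot\frac9{10}+9\cdot\frac1{10}\Big)Rk+8R+\sum_{z\in\pi}(\sigma_z-R)^+
\le-\frac{Rn}{T}+10R+\sum_{z\in\pi}(\sigma_z-R)^+ .
\]

The path lies in a lattice animal of $\Z^{d+1}$ that contains $0$ and has size at most $Cn$. Martin's theorem \cite[Theorem 1.1]{Ma} states that, for i.i.d.\ weights $X\ge0$, the largest weight of such an animal of size $m$, divided by $m$, converges a.s.\ to a limit that is at most $C\int_0^\infty\P(X>s)^{1/(d+1)}ds$, provided this integral is finite. We apply it to $X=(\sigma-R)^+$. With \eqref{eq:kappa} and (A1), we obtain
\[
0=\lim_n\frac{M_n-\kappa n}{n}\le-\frac RT+Ce^{-\theta R/(d+1)} .
\]
Since $T=CR^{1/\delta}$ and $R\ge N^\nu$, the right-hand side is negative for large $N$. Thus \eqref{eq:hyp} fails for every large $N$.
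\end{proof}

\begin{corollary}\label{cor:lpp}
Let $L_n=L(0,(0,n))$ for even $n$. For infinitely many even $n$,
\[
\P(L_n\ge\kappa n+n^\nu)\ge\eps^2\qquad\text{and}\qquad 0\le\kappa n-\E L_n\le\eps^{-1}\sqrt{\Var L_n}.
\]
Moreover, $\limsup_n(M_n-\kappa n)/n^\nu\ge1$ a.s.
\end{corollary}

\begin{proof}
Let $z=(x,m)$ be given by Theorem \ref{thm:over}. Necessarily $m\to\infty$ as $N\to\infty$. Since $\cE$ is symmetric, $G(z,(0,2m))$ has the law of $G(z)$, and the two are independent. This gives the first inequality with $n=2m$, because $2N^\nu\ge n^\nu$. The second follows from \eqref{eq:kappa} and Chebyshev's inequality.

By Fatou's lemma, the last statement holds with probability at least $\eps^2$. Changing finitely many heights changes $M_n$ by an amount bounded in $n$, so Kolmogorov's zero-one law applies.
\end{proof}

\subsection{Phase Transition}

\begin{theorem}\label{thm:phase}
For the periodic rain under (A1)--(A3), in every dimension $d\ge1$, the following hold.
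\begin{enumerate}
\item The system is stable if and only if $c>\kappa$.
\item If $c\le\kappa$, then $W_n(x)\to\infty$ in probability for every site $x$ and every initial state. In particular there is no equilibrium at the critical load.
\item As $c\downarrow\kappa$, we have $W^*_c\to\infty$ in probability. For $c>\kappa$ close enough to $\kappa$,
\[
\P\big(W^*_c\ge(c-\kappa)^{-\nu/2}\big)\ge\eps .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $c>\kappa$, then $\sup_k(M_k-ck)<\infty$ a.s.\ by \eqref{eq:kappa}. If $c\le\kappa$, this supremum is a.s.\ infinite by Corollary \ref{cor:lpp}. Assertions (1) and (2) follow from \eqref{eq:loynes} and $W_n\ge W^0_n$.

As $c\downarrow\kappa$, the variable $W^*_c$ increases to $W^*_\kappa=\infty$. Finally, apply Theorem \ref{thm:over} with $N=\lfloor1/(c-\kappa)\rfloor$. With probability at least $\eps$ we get $W^*_c\ge N^\nu-1-c$. This exceeds $(c-\kappa)^{-\nu/2}$ when $c-\kappa$ is small.
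\end{proof}

In particular, the stationary probability that a given server is idle tends to zero at the critical load.

\begin{remark}\label{rem:poisson}
Assumption (A3) is used only in Lemma \ref{lem:ehr}. That lemma rules out a gain that fluctuates on the scale of its own mean and yet almost never becomes positive. For the Poisson rain, Ehrhard's inequality controls the heights but not the positions of the hailstones, and removing one hailstone can break a chain. We have no substitute for Lemma \ref{lem:ehr} in that case.
\end{remark}

\section{Uniqueness of the Equilibrium}\label{sec:unique}

We return to both rains, under (A1) and (A2) only. The load is arbitrary.

\begin{theorem}\label{thm:unique}
For every $F$ there is $C$ such that, for every initial state independent of the rain, every $K\ge0$ and every $t\ge1$,
\begin{equation}\label{eq:couple}
\P\big(W_t(F)\ne W^0_t(F),\ W_t(F)\le K\big)\le C(1+K)\,t^{-\delta}.
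\end{equation}
There is at most one equilibrium. If it exists, it is the limit of the system started empty, and it is translation invariant.
\end{theorem}

\begin{proof}
By \eqref{eq:work}, the event in \eqref{eq:couple} implies that $H^{W_0}_t(F)\in[t,t+K]$, with $ct$ in place of $t$ for the periodic rain. We condition on $W_0$ and apply Theorem \ref{thm:anti}.

Suppose that the law of $W_0$ is an equilibrium. Then
\[
\P\big(W_t(F)\ne W^0_t(F)\big)\le C(1+K)t^{-\delta}+\P\big(W_0(F)>K\big).
\]
Letting $t\to\infty$ and then $K\to\infty$, we see that the left-hand side tends to $0$. Hence, for all $F_1,\dots,F_m$, the law of $(W^0_t(F_i))_{i\le m}$ converges in total variation to that of $(W_0(F_i))_{i\le m}$. These laws determine the equilibrium. It is translation invariant because the law of each $W^0_t$ is.
\end{proof}

Together with Theorem \ref{thm:phase}, this lists all equilibria of the periodic rain under (A1)--(A3). There is exactly one if $c>\kappa$, and none otherwise.

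\section{Appendix}

\textit{Proof of Lemma \ref{lem:poly}.}

Let $\mu$ be the law of $Y$. Put $S_0=0$, $S_j=Y_1+\dots+Y_j$ and $\bar S_j=S_j-\E S_j$. We view the $\bar S_j$ as points of $L^2(\mu)$, with norm $\|\cdot\|$, and also as affine functions on $\cP$. Fix the constants
\[
\vartheta=\frac1{7500D},\qquad \tau=\frac{\vartheta}{60},\qquad \alpha=\frac{\tau^2}{128000}.
\]
We prove the lemma with $\alpha_0=\alpha/3$, and assume throughout that $N$ is large in terms of $D$.

The plan is as follows. If the $\bar S_j$ are all close together, a small upward step in $j\mapsto S_j$ can be located from the configuration, so such steps must be rare. But the volume assumption allows us to create a step at any prescribed location at a limited cost.

\medskip
\textbf{Step 1: gluing.}
Fix $k$. Let $E^-$ be an event depending on $Y_1,\dots,Y_k$, and let $E^+$ be an increasing event of $u=(S_j-S_k)_{j>k}$. We claim that
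\begin{equation}\label{eq:glue}
\mu(E^-\cap E^+)\ge N^{-D}\mu(E^-)\mu(E^+).
\end{equation}

We use the FKG inequality in the following form \cite{KR}: under the uniform measure on a convex body that is closed under coordinatewise maxima and minima, increasing events are positively correlated. A body defined by bounds on coordinates and on differences of coordinates has this property.

Under the uniform measure on $\cP_k$, the vector $u$ is independent of $Y_1,\dots,Y_k$. Its law $\mu^+$ is uniform on a body of the above type. Under $\mu$, given $Y_1,\dots,Y_k$, the law of $u$ is $\mu^+$ conditioned on the constraints with $I\ni k$. These are lower bounds on coordinates of $u$, and so they form an increasing event. By FKG,
\[
\mu(E^+\mid Y_1,\dots,Y_k)\ge\mu^+(E^+).
\]
Since $\cP\subset\cP_k$, we also have $\mu(E^+)\le\mu^+(E^+)|\cP_k|/|\cP|\le N^D\mu^+(E^+)$. This proves \eqref{eq:glue}.

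Note that FKG also applies to $\mu$ itself, in the coordinates $(S_j-S_k)_{0\le j\le n,\,j\ne k}$.

\medskip
\textbf{Step 2: a tree of indices.}
For a set $U$ of indices, let $r(U)$ and $o(U)$ be the radius and the center of the smallest ball containing $\{\bar S_j:j\in U\}$. The center is a convex combination $\sum w_j\bar S_j$ of points of the set that lie on the boundary of this ball. For $U'\subset U$, using the weights of $U'$, we get
\begin{equation}\label{eq:ball}
r(U)^2\ge\sum_jw_j\|\bar S_j-o(U)\|^2=r(U')^2+\|o(U')-o(U)\|^2 .
\end{equation}

Let $U_0$ consist of $N$ indices $j$ with $\E(b_j-Y_j)^2\ge\eta^2$. Increasing $y_j$ up to $b_j$ preserves all constraints. So, given the other coordinates, $Y_j$ is uniform on an interval of length at least $b_j-Y_j$. It follows that $\|\bar S_j-\bar S_i\|^2\ge\eta^2/12$ for $i<j$ in $U_0$. Thus $r(U)\ge r_0:=\eta/7$ for all $U\subset U_0$ with $|U|\ge2$.

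The main claim is that
\begin{equation}\label{eq:claim}
r(U_0)>r_0N^{\alpha/2}.
\end{equation}
Suppose that it fails. For $U\subset U_0$ with $|U|\ge2$, put $\Theta(U)=r(U)|U|^{-\alpha}$. Call $U$ \emph{tight} if none of its subsets has a smaller $\Theta$. Each such $U$ has a tight subset with $\Theta$ at most $\Theta(U)$.

Let $U$ be tight, with $|U|\ge100$, and write $r=r(U)$, $o=o(U)$. The indices $j\in U$ with $\|\bar S_j-o\|\le r/2$ form a set of radius at most $r/2$. By tightness there are at most $\max(1,2^{-1/\alpha}|U|)\le|U|/10$ of them. Discard these indices, and divide the rest into four consecutive blocks
\[
J_1<J_2<J_3<J_4,\qquad |J_i|\ge|U|/5 .
\]
Tightness gives $r(J_i)\ge5^{-\alpha}r$. By \eqref{eq:ball}, $\|o(J_i)-o\|^2\le(1-25^{-\alpha})r^2\le4\alpha r^2$. Set $\ell_U=o(J_1)$ and $m_U=o(J_3)$. Then
\begin{equation}\label{eq:node}
\|m_U-\ell_U\|\le4\sqrt\alpha\,r,\qquad
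\|m_U-\bar S_k\|,\ \|\ell_U-\bar S_k\|\ge r/4\quad(k\in J_2).
\end{equation}
The \emph{left child} of $U$ is a subset of $J_2$ that minimizes $\Theta$, and the \emph{right child} is a subset of $J_4$ that minimizes $\Theta$. Both are tight, and both have $\Theta\le5^\alpha\Theta(U)$.

As root, take a subset of $U_0$ that minimizes $\Theta$. It has $\Theta\le r_0N^{-\alpha/2}$. Let $h=\lfloor\frac14\log_5N\rfloor$. Every set constructed up to depth $h$ has $\Theta\le r_0N^{-\alpha/4}$, and hence at least $N^{1/4}$ elements. So the construction yields a complete binary tree of depth $h$.

Choose one index $k$ in each leaf, and identify the leaf with $k$. Let $\mathrm L(k)$ and $\mathrm R(k)$ be the sets of ancestors at which the branch to $k$ turns left and right.

\medskip
\textbf{Step 3: steps are rare.}
For each internal node $U$, let $Z_U=(m_U-\ell_U)/r(U)$. It is an affine function of $y$, and $\|Z_U\|\le4\sqrt\alpha$ by \eqref{eq:node}. Define
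\[
\Sigma_k(y)=\#\{U\in\mathrm L(k):Z_U(y)\ge\tau\}-\#\{U\in\mathrm R(k):Z_U(y)\ge\tau\}.
\]
For fixed $y$ and a uniformly random leaf $k$, this is a sum of $h$ martingale differences bounded by $1$. By Azuma's inequality, the average over $k$ of $\mu(\Sigma_k\ge h/11)$ is at most $e^{-h/242}$. At least half of the leaves have $|\mathrm L(k)|\ge h/2$. So we can fix a leaf $k$ such that
\begin{equation}\label{eq:rare}
|\mathrm L(k)|\ge h/2,\qquad \mu(\Sigma_k\ge h/11)\le2e^{-h/242}.
\end{equation}

\medskip
\textbf{Step 4: creating a step at $k$.}
Let $T$ be the event that at most $h/100$ ancestors $U$ of $k$ have $|Z_U|>\tau/2$. By the inequalities of Chebyshev and Markov,
\[
\mu(T^c)\le6400\alpha/\tau^2=1/20 .
\]

Let $E^+$ be the event that $m_U-\bar S_k\ge r(U)/40$ for all $U\in\mathrm L(k)$. For such $U$, the point $m_U$ is a convex combination of the $\bar S_j$ with $j>k$. So each condition is an increasing event of $(S_j-S_k)_{j>k}$. By \eqref{eq:node} and \eqref{eq:lc2}, each has probability at least $1/4$. By FKG, $\mu(E^+)\ge4^{-h}$.

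Let $E^-$ be the intersection of the following two events:
\begin{enumerate}
\item $\bar S_k-\ell_U\ge0$ for at least a quarter of the $U\in\mathrm L(k)$;
\item $|Z_U|>\tau/2$ for at most $h/100$ of the $U\in\mathrm R(k)$.
\end{enumerate}
Both depend only on $Y_1,\dots,Y_k$. For (2), this is because $k$ lies to the right of the blocks $J_1$ and $J_3$ of every $U\in\mathrm R(k)$. Each condition in (1) has probability at least $1/e$, so (1) has probability at least $(1/e-1/4)/(3/4)>0.15$. The event (2) contains $T$. Hence $\mu(E^-)\ge1/10$.

Put $E=E^-\cap E^+$. By \eqref{eq:glue}, and since $N\le5^{8h}$,
\[
\mu(E)\ge\tfrac1{10}\,4^{-h}N^{-D}\ge\tfrac1{10}\,e^{-15Dh}.
\]
On $E$, at least $h/8$ nodes of $\mathrm L(k)$ have $Z_U\ge1/40$.

This probability is too small to contradict \eqref{eq:rare}, so we shrink the step. Let $y=(1-\vartheta)y'+\vartheta y''$ with $y'\in T$ and $y''\in E$. Then $y\in\cP$, by convexity. At least $h/8-h/100$ nodes of $\mathrm L(k)$ satisfy
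\[
Z_U(y)\ge-\tau/2+\vartheta/40=\tau .
\]
All but at most $2h/100$ nodes of $\mathrm R(k)$ satisfy $|Z_U(y)|\le\tau/2$. Therefore $\Sigma_k(y)\ge h/8-3h/100\ge h/11$. The Brunn--Minkowski inequality gives
\[
\mu(\Sigma_k\ge h/11)\ge\mu(T)^{1-\vartheta}\mu(E)^{\vartheta}\ge\tfrac1{10}\,e^{-h/500}.
\]
This contradicts \eqref{eq:rare} for large $N$, and proves \eqref{eq:claim}.

\medskip
\textbf{Step 5: the total sum.}
Write $r=r(U_0)$ and $s=\|\bar S_n\|$. By the definition of $r$, some $k\in U_0$ has $\|\bar S_n-\bar S_k\|\ge r$. Apply \eqref{eq:glue} to the events $\{\bar S_k\ge0\}$ and $\{\bar S_n-\bar S_k\ge r/10\}$. With \eqref{eq:lc1} and \eqref{eq:lc2}, we get
\[
\frac{N^{-D}}{4e}\le\mu(\bar S_n\ge r/10)\le e^{1-r/(10s)} .
\]
Hence $s\ge r/(10(D\log N+4))$. By \eqref{eq:claim}, this is at least $\eta N^{\alpha/3}$ for large $N$. \qed

\end{document}
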